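# Strange attractors and the edge of the chaotic region of a spin-glass model on a Cayley tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recursion relations of a spin-1 Ising spin glass with a repulsive biquadratic coupling $K$, on a Cayley tree of infinite coordination. Da Costa, de Araújo, and Salinas found chaotic trajectories numerically, and suggested that at low temperatures they persist as $K\to-\infty$. We prove that chaos occurs at every sufficiently low temperature $T$, with a positive Lyapunov exponent, for a set of couplings of positive measure. We also prove that the chaotic region has an edge, $K_c=-1/(2T)-6T\ln(1/T)+\cdots$, which we determine up to an error $o(T)$. On one side the topological entropy is positive, throughout an interval of length about $1/(2T)$. On the other side every trajectory converges to a fixed point or to the antiquadrupolar two-cycle.

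&nbsp;

In the 1980s, Inawashiro, Frankel, and Thompson studied a disordered magnetic lattice gas [1], and later placed it on a Cayley tree [2]. The states deep inside the tree are then the attractors of a nonlinear map. The model is a version of the Blume-Emery-Griffiths spin glass. With infinite-range interactions and a uniform biquadratic term, this system has paramagnetic, spin-glass, antiquadrupolar (**AQ**), and antiquadrupolar-glass phases [3].

Da Costa, de Araújo, and Salinas [4] iterated the map in the limit of infinite coordination. They found long cycles and positive Lyapunov exponents, reminiscent of the Ising model with competing interactions on a tree [5]. At $T=0.07$ the chaos was confined to roughly $-7.5<K<-6.0$, whereas at $T=0.05$ it appeared to continue to $K\to-\infty$. To our knowledge, there has been no proof that this map is chaotic, and no calculation of the extent of the chaotic region.

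We address both questions analytically. Three of our tools are borrowed. The horseshoes come from the method of stretching along paths [6]. The convergence proof adapts ordering arguments for planar monotone maps [7]. The strange attractors come from a rescaling to the quadratic family, as in the theory of homoclinic tangencies [8], followed by Berger's version [9] of the theorems of Jakobson, Benedicks and Carleson, and Benedicks and Young [10]. The new work lies in the analysis of the particular map.

Consider the Hamiltonian

$$
\mathcal H=-\sum_{(i,j)}J_{ij}S_iS_j-\frac Kz\sum_{(i,j)}S_i^2S_j^2,\qquad S_i=0,\pm1,
$$

on a tree of coordination $z$. The $J_{ij}$ are independent centered Gaussian variables of variance $J^2/z$, and we set $J=k_B=1$. Our starting point is the $z\to\infty$ recursion of Refs. [2,4] for the quadrupolar parameter $p$ and the spin-glass parameter $q$. To write it compactly, put

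$$
k=-K,\quad \kappa=kT,\quad \lambda=T^{-2},\quad \mu=\lambda(\kappa-\tfrac12),\quad m=\mu p,\quad s=\lambda q,
$$

$$
a=m+\frac s2=\kappa s+\mu(p-q)=\lambda\Big[\kappa p-\frac{p-q}{2}\Big].\tag{1}
$$

Let $y$ be a centered Gaussian variable of variance $s$, with density $\varphi_s$, and define

$$
P=\frac{2\cosh y}{e^a+2\cosh y},\qquad M=P\tanh y,\qquad N=1-P,
$$

$$
F(m,s)=\mathbb E P,\qquad G(m,s)=\mathbb E M^2 .
$$

The recursion is

$$
(p_{j+1},q_{j+1})=\Phi(p_j,q_j)=\big(F(m_j,s_j),\,G(m_j,s_j)\big).\tag{2}
$$

It maps the triangle $\mathcal D=\{0\le q\le p\le1\}$ into itself. The initial point represents the boundary condition on the tree. For a point $\mathbf x$ we write $\mathbf x_j=\Phi^j\mathbf x$, and similarly for its coordinates.

We call a coupling $K$ *chaotic* if $\Phi$ has an ergodic Sinai-Ruelle-Bowen (SRB) measure with a positive Lyapunov exponent, which gives the time averages for a set of initial points of positive area. Define $m_c$ and $K_c$ by

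$$
m_c^{3/2}e^{m_c}=\frac{2\lambda^2}{9\sqrt\pi},\qquad K_c=-\frac1{2T}-\frac32Tm_c .\tag{3}
$$

As $T\to0$,

$$
K_c=-\frac1{2T}-T\Big[6\ln\frac1T-\frac94\ln\ln\frac1T-\frac32\ln(36\sqrt\pi)+o(1)\Big].
$$

**Theorem 1.** *There is a constant $k_0$ such that, for each $\delta>0$, the following holds at all sufficiently low temperatures.*

*(a) If $K\le K_c-\delta T$, every orbit converges either to a fixed point or to the **AQ** two-cycle, on which $q=0$. Almost every orbit converges to the two-cycle. The topological entropy is zero.*

*(b) If $K_c+\delta T\le K\le-k_0$, the topological entropy is at least $\frac12\ln\frac{1+\sqrt5}2$. For $-1/(2T)\le K\le-k_0$ it is at least $\ln\frac{1+\sqrt5}2$.*

**Theorem 2.** *Fix $0<\kappa_1<\kappa_2<1/2$. There are $c,C>0$ such that the following holds at all sufficiently low temperatures.*

*(a) The chaotic couplings with $|K-K_c|\le CT/\ln(1/T)$ have measure at least $cT/\ln(1/T)$.*

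*(b) Every subinterval of $[-\kappa_2/T,-\kappa_1/T]$ of length $CT\ln(1/T)$ contains a set of chaotic couplings of measure at least $cT^4$. It also contains an interval of couplings with a stable cycle of period $(1+o(1))K^2/[4\ln(1/T)]$.*

Thus the infimum of the chaotic couplings and the infimum of the couplings with positive entropy are both $K_c+o(T)$. The next statement is cruder, but it holds at every temperature, including $T=0.05$.

**Theorem 3.** *If $T>0$ and $K<-1/(2T)-2/(eT^3)$, every orbit converges to a fixed point or a two-cycle with $q=0$.*

&nbsp;

We begin with some properties of $F$ and $G$. Below, $c$ and $C$ are positive constants that may change from line to line. Primes on $P$ and $M$ denote derivatives in $y$. We have $P'=NM$, $M'=P-M^2$, $\partial_aP=-NP$, and $\partial_aM=-NM$. The heat equation for $\varphi_s$ then gives

$$
\partial_mF=-\mathbb E[NP],\qquad \partial_sF=-\mathbb E[NM^2].\tag{4}
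$$

For $0\le\varepsilon\le1$ we have $P\le e^{-\varepsilon a}(e^{\varepsilon y}+e^{-\varepsilon y})$. Hence

$$
\frac2{2+e^a}\le F\le2e^{-\varepsilon a+\varepsilon^2s/2};\qquad\text{in particular}\quad F\le2e^{-m},\quad F\le2e^{-m/2-s/8}.\tag{5}
$$

Since $M$ is odd and $0<M'\le P$, the Gaussian Poincaré inequality gives

$$
G\le s\,\mathbb EP^2\le sF.\tag{6}
$$

Integration by parts gives $F-G=\mathbb EM'=\mathbb E[yM]/s$. For $a,s>0$, we have $P\ge1/2$ on $|y|\ge a$, and the Gaussian tail satisfies $\mathbb E(|y|-a)_+\le(s/a)\Pr(|y|\ge a)$. Therefore

$$
\Pr(|y|\ge a)\le2F,\qquad \frac{F-G}F\le\frac as+\frac2a .\tag{7}
$$

*Proof of Theorem 3.* The hypothesis reads $\mu>2\lambda^2/e$. By (5) and (6),

$$
q_{j+2}\le\lambda^2p_{j+1}p_{j+2}\,q_j\le2\lambda^2p_{j+1}e^{-\mu p_{j+1}}q_j\le\frac{2\lambda^2}{e\mu}\,q_j,
$$

so $q_j\to0$. Thus $p_{j+2}=f(p_j)+o(1)$, where $f$ is the second iterate of $p\mapsto2/(2+e^{\mu p})$. The function $f$ is increasing and analytic, and has finitely many fixed points in $[0,1]$. If $p_{2j}$ did not converge, it would cross some level $x$ with $f(x)\ne x$ infinitely often in both directions. For large $j$, monotonicity allows crossings in only one direction. ∎

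**Lemma 1.** *For $s>0$, the Jacobian of $(F,G)$ does not vanish, and $G$ increases strictly with $s$ along each level curve of $F$.*

*Proof.* Use $(a,s)$ as variables. Then $F_a=-\mathbb E[NP]$, $G_a=-2\mathbb E[NM^2]$, $F_s=\mathbb E[yNM]/(2s)$, and $G_s=\mathbb E[yMM']/s$, so

$$
s\,(F_sG_a-F_aG_s)=\mathbb E[NP]\,\mathbb E[yMM']-\mathbb E[yNM]\,\mathbb E[NM^2].
$$

Let $\langle\cdot\rangle$ be the average with weight $NP\varphi_s$. Since $M'>NP$ and $M^2\le P^2$, the right side exceeds

$$
(\mathbb E[NP])^2\big[\langle Py\tanh y\rangle-\langle P\rangle\langle y\tanh y\rangle\big].
$$

This is nonnegative, because $P$ and $y\tanh y$ both increase with $|y|$. Along a level curve, $dG/ds=(F_sG_a-F_aG_s)/(-F_a)>0$. ∎

We also need expansions at complex arguments, so that Cauchy's estimates control derivatives. Put $g(s)=\mathbb E\tanh^2y$ and $\theta=a/s$. The function $g$ maps $(0,\infty)$ onto $(0,1)$, with $g'>0$ and $g(s)=s+O(s^2)$.

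**Lemma 2.** *The functions $F$ and $G$ extend holomorphically to the following regions, all with $\operatorname{Re}s>0$.*

*(i) For small $|m|+|s|$, we have $F=\frac23+O(|m|+|s|)$ and $G=\frac49s\,[1+O(|m|+|s|)]$.*

*(ii) For bounded $s$ and small $|e^a|$, we have $F=1+O(|e^a|)$ and $G=g(s)+O(|se^a|)$.*

*(iii) For $|\operatorname{Im}m|,|\operatorname{Im}s|\le1$ and $\operatorname{Re}s\ge1$, the upper bounds (5) hold for $|F|$, up to a constant factor, with real parts on the right. If also $\operatorname{Re}s\to\infty$, with $\operatorname{Re}\theta$ in a compact subset of $(0,2)$, then*

$$
G=\sqrt{\frac2{\pi s}}\;e^{-a^2/2s}\Big[I(\theta)-\frac{I''(\theta)}{2s}+O(s^{-2})\Big],\qquad I(\theta)=\Gamma(\theta)\Gamma(2-\theta).\tag{8}
$$

*Proof.* For (i) and (ii), write $y=\sqrt s\,x$ with $x$ real and standard normal. Then $|\operatorname{Im}y|\le|\operatorname{Re}y|$. In this double sector $\tanh y$ is bounded, and both $|\cosh y|$ and $|2+1/\cosh y|$ are bounded below. So $P$ and $M$ are bounded and holomorphic. Expansion in $(a,y)$ gives (i), and expansion in $e^a$ gives (ii).

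For (iii), integrate over real $y$. Since $\operatorname{Re}e^a>0$, the modulus of $P$ is at most $\sqrt2$ times its value at $\operatorname{Re}a$. Also $|\varphi_s|\le C\varphi_{\tilde s}$, where $\tilde s=|s|^2/\operatorname{Re}s\le\operatorname{Re}s+1$. This gives the bounds.

Now put $w=y-a$ and $\sigma(w)=1/(1+e^{-w})$. For $y\ge0$,

$$
M=\sigma(w)[1+O(e^{-2y})],\qquad \varphi_s(y)=(2\pi s)^{-1/2}e^{-a^2/2s}e^{-\theta w-w^2/2s}.
$$

The function $\sigma^2e^{-\theta w}$ decays exponentially at both ends. We may therefore replace $M$ by $\sigma$ in $G=2\int_0^\infty M^2\varphi_s\,dy$, and extend the integral to the whole line, with an exponentially small relative error. Expand $e^{-w^2/2s}$ to first order and shift the contour to real $w$. Since $\int\sigma^2e^{-\theta w}dw=I(\theta)$, we obtain (8). ∎

We have $I(1)=1$, $I'(1)=0$, $I''(1)=\pi^2/3$, and $a^2/2s=m+(s-2m)^2/8s$. Thus, for bounded $\zeta$, Eq. (8) becomes

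$$
G(m,2m+\zeta)=\frac{e^{-m}}{\sqrt{\pi m}}\Big[1-\frac{(\zeta+2)^2+4\pi^2/3-4}{16m}+O(m^{-2})\Big].\tag{9}
$$

This peak controls the whole function $G/s$: for real $m\to\infty$,

$$
\sup_{s>0}\frac Gs\le(1+o(1))\frac{e^{-m}}{2\sqrt\pi\,m^{3/2}}.\tag{10}
$$

To see this, note that $0\le M\le\sigma(w)$ for $y\ge0$, that $\varphi_s(y)=e^{-m-w}\varphi_s(y-s)$, and that $\sigma^2e^{-w}$ integrates to one. Hence $G\le2e^{-m}(2\pi s)^{-1/2}$, which we use for $s\ge2(1-\varepsilon)m$. For smaller $s$, Eq. (6) gives

$$
G/s\le\mathbb EP^{1+\varepsilon}\le4e^{-(1+\varepsilon)m+\varepsilon(1+\varepsilon)s/2}\le4e^{-(1+\varepsilon^3)m}.
$$

Letting $m\to\infty$ and then $\varepsilon\to0$ proves (10).

For large $\mu$, generations with $p\approx2/3$ can alternate with nearly empty ones. To describe this, assume without loss of generality that $\delta\le1$, and put

$$
d=\frac\delta8,\quad \bar m=\frac{2\mu}3,\quad \Sigma=\{\mathbf x\in\mathcal D:|m-\bar m|\le d\},\quad h=\frac49\lambda^2G,\quad \Delta=\Big(\frac{m_c}{\bar m}\Big)^{3/2}e^{m_c-\bar m}.
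$$

The hypothesis of Theorem 1(a) implies $\bar m\ge m_c+5d$. That of Theorem 1(b) implies $\bar m\le m_c-5d$.

**Lemma 3.** *There is $C_0=C_0(d)$ such that, for $\mu\ge C_0$ and small $T$, the conditions $\mathbf x\in\Sigma$ and $h\le\lambda^{1/2}$ imply $\mathbf x_2\in\Sigma$ and $e^{-d}h\le s_2\le e^dh$.*

*Proof.* We have $m_1\le2\mu e^{-m}$ and $s_1\le\min(3\lambda^{-1/2},2\lambda e^{-m})$. Use the first bound on $s_1$ if $\mu\le\lambda^{1/4}$, and the second otherwise. In both cases $\mu(m_1+s_1)$ is as small as we wish. Now apply Lemma 2(i) at $\mathbf x_1$. ∎

&nbsp;

We next treat the couplings beyond the edge. The main difficulty is to control orbits along which $p$ stays small. In the coordinates $(\ln p,\ln q)$, consider the cone

$$
\mathcal C=\{(u,v):u>0,\ 1/4\le v/u\le9/4\}.
$$

**Lemma 4.** *There is an absolute constant $\eta\in(0,1/2)$ with the following property. Wherever $m,s>0$ and $F\le\eta$, the derivative of $\Phi$ sends each $(u,v)\in\mathcal C$ to a vector $-(u',v')$ with $(u',v')\in\mathcal C$ and $u'\ge2u$.*

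*Proof.* By (5), small $F$ means large $a$. By compactness it suffices to consider sequences with $a\to\infty$, along which $a/s$ tends to some $\theta\in[1/2,\infty]$ and $v/u$ to some $\gamma\in[1/4,9/4]$.

Put $W_1=P$, $W_2=M^2$, and $H_i=\mathbb EW_i$. Let $\langle\cdot\rangle$ be the average over $y>0$ with weight $W_i\varphi_s$. Then

$$
\partial_m\ln H_i=-i\langle N\rangle,\qquad s\,\partial_s\ln H_i=\frac{\langle y^2\rangle}{2s}-\frac12-\frac{is}2\langle N\rangle.\tag{11}
$$

Suppose first that $\theta<\infty$. The weight $W_i$ is at most $Ce^{-i(a-y)_+}$, and is comparable to this for $y\ge1$. By Laplace's method, $y/a$ concentrates, with all its moments, at the minimizer $\xi_i=\min(1,i/\theta)$ of $\theta\xi^2/2+i(1-\xi)_+$. The derivative of $W_i\varphi_s\tanh y$ integrates to zero, so

$$
i\langle N\tanh^2y\rangle+(2i-1)\langle\operatorname{sech}^2y\rangle=\langle y\tanh y\rangle/s .
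$$

Hence $i\langle N\rangle\to\theta\xi_i$. By (11), the ratios $u'/(au)$ and $v'/(au)$ tend to $U_1$ and $U_2$, where

$$
U_i=\xi_i\Big[\theta-\frac12+\frac\gamma2(1-\theta\xi_i)\Big].
$$

Suppose next that $\theta=\infty$. The weights $W_1$ and $W_2$ are proportional to $N\cosh y$ and $N^2\sinh^2y$, and $N$ decreases with $y$. Dropping the factors $N$ can only increase $\langle y^2\rangle$, and the resulting Gaussian integrals give $\langle y^2\rangle\le3s+4s^2$. Thus $\langle y^2\rangle/(sa)\to0$ and $\langle N\rangle\to1$, so $U_i=i$.

In all cases $U_1\ge1/16$. The ratio $U_2/U_1$ equals

$$
1\ \ (\theta\le1),\qquad \theta-\frac{\gamma\theta(\theta-1)}{2\theta-1}\ \ (1\le\theta\le2),\qquad 2-\frac{2\gamma}{2\theta-1}\ \ (\theta\ge2).
$$

Each expression lies in $[1/2,2]$. For the middle one, the lower bound follows from $\theta(5-\theta)\ge2(2\theta-1)$. Since $[1/2,2]$ lies in the interior of $[1/4,9/4]$, the lemma follows. ∎

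*Proof of Theorem 1(a).* All estimates below are uniform in $\bar m\ge m_c+5d$.

*Step 1: orbits entering $\Sigma$ converge to the **AQ** cycle.* On $\Sigma$, Eqs. (3) and (5) give $h\le Cm_c^{3/2}$, so Lemma 3 applies. By (10), $h\le e^{2d}\Delta s$, and here $\Delta\le e^{-5d}$. Thus $\Phi^2\Sigma\subset\Sigma$ and $s_2\le e^{-2d}s$.

On the line $s=0$, the map $m\mapsto m_2$ has derivative at most $\mu^2e^{-m}/2<1/2$, by (4) and (5). So $m_{2j}$ converges to the unique fixed point of this map in $[\bar m-d,\bar m+d]$. This is the **AQ** cycle, on which $p$ alternates between approximately $2/3$ and approximately $0$.

*Step 2: an orbit that never enters $\Sigma$ has $p_j\le\eta$ for all large $j$.* By Lemma 2(i), there is $c_1>0$ such that $\mu(m+s)\le2c_1$ implies $\mathbf x_1\in\Sigma$. Suppose $p_j>\eta$. Then $q_{j+1}\le p_{j+1}\le2e^{-\mu\eta}$, so $\mu m_{j+1}\le c_1$. If $\mu\ge\lambda^{1/8}$, we also have $\mu s_{j+1}\le c_1$, and the orbit enters $\Sigma$.

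Assume then that $\mu<\lambda^{1/8}$, and consider any point with $\mu m\le c_1$. There are three cases.

- If $s\le\lambda^{-1/4}$, then $\mathbf x_1\in\Sigma$.
- If $G\ge\lambda^{-1/2}$, then $s_1\ge\lambda^{1/2}$. Hence $p_2\le2\exp(-\lambda^{1/2}/8)$ and $\mathbf x_3\in\Sigma$.
- Otherwise $s\ge1$, because $G\ge cs$ for $0\le m,s\le1$. On the set $0\le m\le1$, $s\ge1$ we have $F\le CG$, by (7) for large $s$ and by compactness elsewhere. Thus $p_1\le C\lambda^{-1/2}\le\eta$ and $\mu m_1\le c_1$.

An orbit avoiding $\Sigma$ must repeat the third case forever.

*Step 3: the remaining orbits have zero area.* Let $\mathcal U$ be the set of points of $\mathcal D$ with $q>0$ and $p_j\le\eta$ for all $j\ge1$. We claim that no two points of $\mathcal U$ differ, in logarithmic coordinates, by a vector of $\pm\mathcal C$.

If they did, join them by a segment. By (4), $F$ is monotone along any curve with tangents in $\mathcal C$, so $F\le\eta$ on the whole segment. By Lemma 4, its image is another such curve, with endpoints in $\mathcal U$ and at least twice the extent in $\ln p$. Repeating this contradicts $\min_{\mathcal D}F\le p_j\le1$.

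Hence $\mathcal U$ meets each ray $q/p=\text{const}$ at most once, and has zero area. By Lemma 1, so do its preimages.

*Step 4: the remaining orbits converge to fixed points.* Put $\tau=\ln(q/p)$. Take $\mathbf x,\mathbf x'\in\mathcal U$ with $\tau(\mathbf x')>\tau(\mathbf x)$. Along the ray through $\mathbf x$, the function $F$ decreases from $2/3$ to $0$. Choose $\tilde{\mathbf x}$ on this ray with $F(\tilde{\mathbf x})=F(\mathbf x')$. On a level curve of $F$, $\tau$ increases with $s$, by (4). Lemma 1 therefore gives $G(\mathbf x')>G(\tilde{\mathbf x})$.

In logarithmic coordinates we can thus write

$$
\Phi\mathbf x'-\Phi\mathbf x=(u,v),\qquad \Phi\tilde{\mathbf x}-\Phi\mathbf x=(u,\tilde v),\qquad v>\tilde v .
$$

By Lemma 4, the second vector is zero or lies in $\pm\mathcal C$. By Step 3, the first does not lie in $\pm\mathcal C$. It follows that $v>\max(u/4,9u/4)\ge u$, that is, $\tau(\Phi\mathbf x')>\tau(\Phi\mathbf x)$.

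So $\tau_j\le0$ is monotone along every orbit in $\mathcal U$. Step 3 also shows that $\ln p$ is a Lipschitz function of $\tau$ on $\mathcal U$. If $\tau_j$ has a finite limit, the orbit therefore converges.

Otherwise $q_j\to0$, as is also the case for orbits starting on $q=0$. Every limit point then lies on $q=0$ and has $p\le\eta$ along its whole orbit. There is at most one such point, because on this line $|d\ln F/d\ln m|=mN\ge2$ wherever $F\le\eta$ (decreasing $\eta$ if necessary). Again the orbit converges, and the limit is a fixed point.

All ergodic measures are thus carried by fixed points or by the two-cycle. The variational principle gives zero entropy. ∎

&nbsp;

On the other side of the edge we use the following form of the argument of Ref. [6].

**Lemma 5.** *Let $f:\mathcal D\to\mathcal D$ be continuous, and let $Q_1,Q_2$ be disjoint compact sets. Suppose there are two nonempty families of paths, called types 1 and 2. Suppose that for every pair $(i,i')\ne(1,1)$, each path of type $i$ has a subpath in $Q_i$ whose image is of type $i'$. Then the entropy of $f$ is at least $\ln\frac{1+\sqrt5}2$.*

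*Proof.* Passing to nested subpaths realizes every word without consecutive 1's as an itinerary through $Q_1$ and $Q_2$. Different words give orbits separated by $\operatorname{dist}(Q_1,Q_2)$. The words are counted by the Fibonacci numbers. ∎

*Proof of Theorem 1(b).* We use two constructions.

*First construction: $\mu\le C_0$.* Here $C_0\ge0$ is any fixed number, $k$ is large in terms of $C_0$, and $T$ is small enough that $\kappa\le1$. We claim there are constants $0<\eta_2<\eta_1\le2/3$, depending only on $C_0$, such that for all $\mathbf x\in\mathcal D$:

(A) $p\le k^{-10}$ implies $p_1,p_2\ge\eta_1$;

(B) $p_1=\eta_2$ implies $p_2<k^{-10}$.

For (A), Eq. (1) gives $a\le k\sqrt q\sqrt s+C_0p\le\sqrt s+1$. Hence $P\ge1/(1+e)$ on $|y|\ge\sqrt s$, and

$$
p_1\ge c,\qquad p_1-q_1=\frac{\mathbb E[yM]}s\ge\frac c{1+\sqrt s}.
$$

Since $\sqrt s\le k^{-5}/T$, Eq. (1) gives $a_1\le k/T-(c/4)\min(T^{-2},k^5/T)$. If $\kappa\le c/4$, this is at most zero. If $\kappa>c/4$, Eq. (6) gives $s_1\le\lambda^2k^{-10}\le1$, so $a_1\le C_0+1$. In both cases (5) bounds $p_2$ from below.

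For (B), take $\eta_2$ small. By (5) and (7), the equality $F=\eta_2$ forces $a$ and $a^2/s$ to be large. Since $a\le\kappa s+C_0$, Eq. (7) gives $(p_1-q_1)/p_1\le4\kappa/3$. Hence $a_1\ge\lambda\kappa\eta_2/3$ and $s_1\le\lambda\eta_2$. With $\varepsilon=\kappa/3$ in (5), we get $p_2\le2\exp(-k^2\eta_2/18)<k^{-10}$.

Now work inside $\Phi(\mathcal D)$, and set

$$
Q_1=\{p\ge\eta_2,\ p_1\ge k^{-10}\},\qquad Q_2=\{p\le\eta_2,\ p_1\ge k^{-10}\}.
$$

These sets are disjoint by (B). A path of type 1 lies in $p\ge\eta_2$ and joins $\{p=\eta_2\}$ to $\{p_1\ge\eta_1\}$. A path of type 2 lies in $p\le\eta_2$ and joins $\{p=\eta_2\}$ to $\{p\le k^{-10}\}$.

Follow a path of type $i$ from its end at $p=\eta_2$. By (A) and (B), $p_1$ runs from below $k^{-10}$ to at least $\eta_1$. Keep the part after the last time that $p_1=k^{-10}$. This part lies in $Q_i$, and its image runs from $p=k^{-10}$ to $p\ge\eta_1$. The image therefore contains a path of type 2. If $i=2$, the final point of the image also has $p_1\ge\eta_1$, by (A), so the image contains a path of type 1 as well.

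The families are nonempty. Indeed, the image of the segment from $(1,1)$ to $(0,0)$ runs from $p\le2e^{-k^2/2}$ to $p=2/3$, and so contains a path of type 2. Lemma 5 now applies to $\Phi$.

Taking $C_0=0$ defines $k_0$ and covers $-1/(2T)\le K\le-k_0$. The range $0<\mu\le C_0(d)$ is also covered at small $T$, since there $k>1/(2T)$.

*Second construction: $\mu\ge C_0(d)$ and $\bar m\le m_c-5d$.* We seek levels $0<A_1<A_2=2\bar m<A_3\le\lambda^{1/4}$ such that, for $|m-\bar m|\le d$,

$$
h(m,A_1)<e^{-d}A_2,\qquad h(m,A_2)>e^dA_3,\qquad h(m,A_3)<e^{-d}A_1.\tag{12}
$$

After enlarging $C_0(d)$, Eq. (9) gives $h(m,A_2)\ge e^{-2d}\Delta A_2$. Also $\ln\Delta\ge m_c-\bar m\ge5d$.

If $\ln\Delta\le d^2\bar m/10$, then $\bar m\ge m_c/2$. Take $A_1=(1-d)A_2$ and $A_3=(1+d)A_2$. The middle inequality holds. At the other two levels, Eq. (8) gives $h\le C\bar m\Delta e^{-d^2\bar m/5}$, which tends to zero with $T$.

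Otherwise $\ln\Delta\ge d^2m_c/11$, so $\Delta\ge\lambda^{d^2/11}$. Take $A_1=\lambda^{-3}$ and $A_3=50\ln\lambda$. The middle inequality is clear. Eq. (6) gives $h(m,A_1)\le\lambda^{-1}$, and (5) gives $h(m,A_3)\le\lambda^{-17/4}$.

A path of type $i$ now crosses $\Sigma\cap\{A_i\le s\le A_{i+1}\}$ from one level to the other. Let $Q_i$ be the part of this rectangle where $h\le e^dA_3$. The two sets are disjoint by (12).

Follow a path of type $i$ from its end at $A_1$ or $A_3$, until the first time that $h=e^dA_3$. This subpath lies in $Q_i$. By Lemma 3, its image under $\Phi^2$ lies in $\Sigma$ and ends at $s\ge A_3$. The image starts below $A_2$ if $i=1$, and below $A_1$ if $i=2$. Lemma 5 therefore applies to $\Phi^2$. ∎

&nbsp;

Positive entropy does not by itself give a chaotic attractor. For that purpose we use the main theorem of Berger [9], in the following form. There are $\alpha_0>-2$, close to $-2$, and $b_0>0$ such that, whenever $B:\mathbb R^3\to\mathbb R^2$ has $C^2$ norm below $b_0$, the map

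$$
(X,Y)\mapsto(X^2+\alpha,0)+B(X,Y,\alpha)\tag{13}
$$

has an ergodic SRB measure for a set of $\alpha$ filling at least half of $[-2,\alpha_0]$. This measure has a positive Lyapunov exponent and a basin of positive area.

**Lemma 6.** *Let $\mu\ne0$, and let $K$ be an affine function of $\alpha$. Suppose that, in smooth coordinates on a region with $q>0$, an iterate of $\Phi$ has the form (13) for $|X|,|Y|\le5$ and $|\alpha|\le3$. Suppose that $B$ is holomorphic on a fixed complex neighborhood of this box, and tends uniformly to zero there as $T\to0$. Then, for small $T$, at least half of $[-2,\alpha_0]$ corresponds to chaotic couplings. For $\alpha$ near zero, the iterate has a stable fixed point.*

*Proof.* Cauchy's estimates make $B$ small in $C^2$, which already gives the last claim. Extend $B$ to $\mathbb R^3$ as $\chi(X,\alpha)B(X,\psi(Y),\alpha)$. Here $\chi$ is a cutoff supported in the box and equal to one for $|X|\le4$, $|\alpha|\le5/2$. The function $\psi$ is a diffeomorphism of $\mathbb R$ onto $(-5,5)$, with bounded derivatives, equal to the identity on $[-4,4]$.

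Apply Berger's theorem to the extension. Orbits with $|X|>3$ escape, and $|Y|<1$ after one step. So the measure lives where the map is unchanged. The map $(X,Y)\mapsto(X,\psi(Y))$ carries its basin to a set of positive area in the basin for the original map.

Finally, average the measure over the intermediate iterates of $\Phi$. By Lemma 1, this preserves the stated properties, and the basin has positive area in $\mathcal D$. ∎

*Proof of Theorem 2(a).* Introduce $\alpha$, $X$, and $Y$ through

$$
\bar m=m_c+\frac\nu{m_c},\quad \nu=4\alpha+\frac54-\frac{\pi^2}{12},\qquad s=2\bar m-2-8X,\qquad m=\bar m+\frac Y{m_c^2}.
$$

Let them range over a fixed complex neighborhood of the box, with imaginary parts at most $1/10$. By Lemma 2(iii) and (9), both $m_1$ and $s_1$ are $O(m_c/\lambda)$, and $\operatorname{Re}s_1>0$. Lemma 2(i) then gives

$$
m_2=\bar m+O(\lambda^{-1/2}),\qquad s_2=h\,[1+O(\lambda^{-1/2})].
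$$

Inserting (3) and (9), we find

$$
\begin{aligned}
s_2&=2m\Big(\frac{m_c}m\Big)^{3/2}e^{m_c-m}\Big[1-\frac{64X^2+4\pi^2/3-4}{16m}+O(m_c^{-2})\Big]\\
&=2\bar m-2\nu-8X^2-\frac{\pi^2}6+\frac12+O(m_c^{-1})\\
&=2\bar m-2-8(X^2+\alpha)+O(m_c^{-1}).
\end{aligned}
$$

Thus $\Phi^2$ has the form (13), with $B=O(1/m_c)$. Since $K=K_c-3T\nu/(2m_c)$, Lemma 6 gives the result. ∎

*Proof of Theorem 2(b).* Put $\omega=\frac12-\kappa$, so that $\mu=-\lambda\omega$. We follow an orbit that starts near $(p,q)=(1,2\omega)$, falls exponentially close to $q=0$, and slowly returns. All estimates are uniform for $\kappa_1\le\kappa\le\kappa_2$.

*Step 1: choice of the coupling.* Define

$$
\ell(\omega)=\ln G\big(-\lambda\omega,\ \lambda g(2\lambda\omega-2\ln\lambda)\big),\qquad w(\omega)=g^{-1}(2\omega).
$$

From $g(s)=1-\int\operatorname{sech}^2y\,\varphi_s\,dy$, we have $g\to1$ and $g'(s)\sim(2\pi s)^{-1/2}/s$ for large $s$. So $\theta\to\kappa$ at the point where $G$ is evaluated. Within a complex distance $1/2$ of this point, Eq. (8) and Cauchy's estimates give

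$$
\partial_m\ln G=-\kappa+o(1),\qquad \partial_s\ln G=-\tfrac12\kappa(1-\kappa)+o(1).\tag{14}
$$

It follows that $\ell\sim-\lambda\kappa^2/2$ and $d\ell/d\omega\sim\lambda\kappa$. Hence every $\omega$ interval of length $C\ln\lambda/\lambda$ contains, in its middle third, a point $\omega_0$ with

$$
\tfrac49\lambda^{n-2}e^{\ell(\omega_0)}=w(\omega_0)\tag{15}
$$

for some integer $n\sim\lambda\kappa^2/(2\ln\lambda)=K^2/[4\ln(1/T)]$. The corresponding intervals in $K$ have length of order $T\ln(1/T)$.

From now on, $\kappa$ and $w$ denote their values at $\omega_0$. Put $\rho=(4\pi\lambda\omega_0)^{-1/2}$, and introduce $t$, $b$, and $r$ through

$$
\omega=\omega_0+\frac{\rho t}{\lambda\kappa},\qquad a=b-\ln\lambda,\qquad p=1+\frac r{\lambda^2}.
$$

Let $(b,t,r)$ range over any fixed bounded complex set. Then $s=2\lambda\omega_0-2\ln\lambda+2b+o(1)$.

*Step 2: the fold.* For real $y$ we have $N=e^a[1+O(1/\lambda)]/(2\cosh y)$. Also $M^2=(1-N)^2\tanh^2y$, $\int\operatorname{sech}y\,dy=\pi$, and $\int\tanh^2y\operatorname{sech}y\,dy=\pi/2$. These give

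$$
p_1=1-\frac\rho\lambda\Big[\frac\pi2e^b+o(1)\Big],\qquad q_1=g(2\lambda\omega_0-2\ln\lambda)+\frac\rho\lambda\Big[\frac b{\omega_0}-\frac\pi2e^b+o(1)\Big].
$$

Thus $(m_1,s_1)$ differs from the point used in $\ell(\omega_0)$ by

$$
\rho\Big(\frac\pi2\omega_0e^b-\frac t\kappa,\ \ \frac b{\omega_0}-\frac\pi2e^b\Big)+o(\rho).
$$

By (14),

$$
\ln q_2=\ell(\omega_0)+\rho\,[V(b)+t+o(1)],\qquad V(b)=\frac{\pi\kappa^2}4e^b-\frac{\kappa(1-\kappa)}{2\omega_0}\,b.\tag{16}
$$

The function $V$ has a nondegenerate minimum at $b_*=\ln[2(1-\kappa)/(\pi\kappa\omega_0)]$.

*Step 3: the return.* By Lemma 2(iii) and (16), $p_2$ and $q_2$ are $O(e^{-c\lambda})$, and $\arg q_2=o(1)$. Lemma 2(i) gives

$$
p_3=\tfrac23+O(e^{-c\lambda}),\qquad s_3=\tfrac49\lambda^2q_2\,[1+O(e^{-c\lambda})].
$$

While $s_j$ is bounded and $p_j$ is close to $2/3$ or $1$, we have $\operatorname{Re}a_j\le-c\lambda$. Lemma 2(ii) then gives

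$$
p_{j+1}=1+O(e^{-c\lambda}),\qquad s_{j+1}=\lambda s_j\,[1+O(|s_j|)+O(e^{-c\lambda})].
$$

By induction, $s_j=\frac49\lambda^{j-1}q_2[1+O(1/\lambda)]$ for $3\le j\le n-1$. Indeed, $n=O(\lambda)$, and (15) makes the geometric sum of the $|s_j|$ with $3\le j\le n-2$ of order $1/\lambda$. Since $1/\lambda=o(\rho)$,

$$
s_{n-1}=w\,\{1+\rho\,[V(b)+t+o(1)]\},\qquad q_n=g(s_{n-1})+O(e^{-c\lambda}).
$$

The coordinates of the returning point are $b_n=\lambda(q_n/2-\omega p_n)+\ln\lambda$ and $r_n=\lambda^2(p_n-1)$. Put $\Lambda=\frac12\lambda\rho\,w\,g'(w)$, which is of order $1/T$. Using $g(w)=2\omega_0$, we obtain

$$
b_n=\Lambda H(b,t,r),\qquad H=V(b)+t+o(1),\qquad r_n=O(e^{-c\lambda}).\tag{17}
$$

The function $H$ is holomorphic, and real for real arguments.

*Step 4: rescaling.* By the implicit function theorem, the equations $\partial_bH(b,t,0)=0$ and $H(b,t,0)=b/\Lambda$ have a real solution $(b_c,t_c)$ near $(b_*,-V(b_*))$. At this point put $A=\frac12\partial_b^2H$ and $\tilde A=\partial_tH$. Both are positive and of order one. Set

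$$
b=b_c+\frac X{A\Lambda},\qquad t=t_c+\frac\alpha{A\tilde A\Lambda^2},\qquad r=\frac Y{\Lambda^3}.
$$

Taylor's formula turns (17) into (13), with $B=O(1/\Lambda)$ on a fixed complex neighborhood of the box. Moreover, $|dK/d\alpha|$ is of order $T^4$. Lemma 6 gives the chaotic couplings and a stable fixed point of $\Phi^n$. Its period under $\Phi$ is exactly $n$, since $q_1$ is close to one and $q_2,\dots,q_{n-1}$ are close to zero. ∎

&nbsp;

In conclusion, the recursion has strange attractors and stable long cycles at every sufficiently low temperature, and they recur throughout the band between $K=-1/(2T)$ and $K=0$, in the sense of Theorem 2(b). The chaos does not extend to $K\to-\infty$ at any positive temperature. Its edge, however, recedes as $-1/(2T)$, which may explain the impression given by a numerical scan over a fixed range of couplings.

Equation (3) gives $K_c\approx-7.8$ at $T=0.07$, near the end of the chaotic range reported in Ref. [4], and $K_c\approx-10.5$ at $T=0.05$. These values are only indicative, since we have not made the temperature thresholds of Theorems 1 and 2 explicit. We have not shown that most couplings in the band are chaotic, or that the attractors constructed here capture almost every boundary condition. These questions remain open, as does the extension to finite coordination.

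&nbsp;

[1] S. Inawashiro, N. E. Frankel, and C. J. Thompson, Phys. Rev. B **24**, 6532 (1981).

[2] C. J. Thompson, S. Inawashiro, and N. E. Frankel, Prog. Theor. Phys. Suppl. **87**, 155 (1986).

[3] F. A. da Costa, F. D. Nobre, and C. S. O. Yokoi, J. Phys. A **30**, 2317 (1997).

[4] F. A. da Costa, J. M. de Araújo, and S. R. Salinas, arXiv:1401.3989; J. Stat. Mech. (2015) P06028. Our comparisons refer to the arXiv text.

[5] C. S. O. Yokoi, M. J. de Oliveira, and S. R. Salinas, Phys. Rev. Lett. **54**, 163 (1985).

[6] J. Kennedy, S. Koçak, and J. A. Yorke, Amer. Math. Monthly **108**, 411 (2001); M. Pireddu and F. Zanolin, arXiv:0704.2328, and references therein.

[7] H. L. Smith, J. Difference Equ. Appl. **3**, 335 (1998).

[8] J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge University Press, 1993); L. Mora and M. Viana, Acta Math. **171**, 1 (1993).

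[9] P. Berger, *Abundance of non-uniformly hyperbolic Hénon-like endomorphisms*, Astérisque **410** (2019); arXiv:0903.1473.

[10] M. V. Jakobson, Commun. Math. Phys. **81**, 39 (1981); M. Benedicks and L. Carleson, Ann. of Math. **133**, 73 (1991); M. Benedicks and L.-S. Young, Invent. Math. **112**, 541 (1993).
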